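\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\gd}{\mathfrak{g}}

\begin{document}

\title{\bf Energy-Momentum Distribution of Stationary Vacuum Solutions:
a Characterization of the Kerr Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Kerr-Schild coordinates the energy-momentum complexes of Einstein,
Landau-Lifshitz and Papapetrou coincide, and in vacuum they vanish. We prove
a converse. A stationary vacuum solution of non-zero mass has asymptotically
Cartesian coordinates in which the Landau-Lifshitz complex vanishes if and
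only if it is the Kerr solution near infinity. No axial symmetry is assumed.
For static solutions, in coordinates where the $1/r$ part of the metric is
spherical, the Schwarzschild metric is also singled out by the vanishing of
Einstein's complex, by the vanishing of Papapetrou's complex, and by the
agreement of the three complexes with one another and with M\o ller's energy
density. We find the fastest possible decay of the complexes for every
asymptotically flat Weyl metric of non-zero mass. For the non-spherical
Erez-Rosen and gamma metrics it is $r^{-6}$.
\end{abstract}

\section{Introduction}

The energy, momentum and stress of a gravitational field are traditionally
described by complexes such as those of Einstein [1], Landau-Lifshitz [2],
Papapetrou [3] and M\o ller [4]. These are not tensors, so a distribution
computed from them reflects both the spacetime and the coordinates. As early
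as 1918, Schr\"odinger [5] found nearly Cartesian coordinates in which
Einstein's complex vanishes everywhere outside a spherical mass.

G\"urses and G\"ursey [6] showed that the complexes of Einstein and
Landau-Lifshitz coincide in Kerr-Schild coordinates and vanish there in
vacuum. Aguirregabiria, Chamorro and Virbhadra [7] added the complexes of
Tolman, Papapetrou and Weinberg. They remarked that the coincidence did not
seem accidental and asked for further study. Virbhadra and Xulu [8] weakened
the assumptions on the null congruence and included the Bergmann-Thomson
complex. Cooperstock [9] has used the vanishing in Kerr-Schild coordinates as
evidence for his hypothesis that energy and momentum reside only where the
energy-momentum tensor is non-zero.

Calculations for other metrics point the opposite way. Gad [10] found that
the prescriptions disagree for the Curzon metric. Sharif and Fatima [11]
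reached the same conclusion for the Erez-Rosen and gamma metrics with the
four prescriptions named above. Each such calculation is made in one
coordinate system, and the prescriptions disagree even for the Schwarzschild
metric in its usual static coordinates. It is therefore left open whether
better coordinates would remove the disagreement, or the complexes
themselves. Other work has related the complexes to Hamiltonian boundary
terms [12], compared them in small regions in normal coordinates [13], and
interpreted their coordinate dependence as a multiplicity of conserved
energies [14]. We know of no converse to the results of [5--7].

This paper gives such a converse. We treat the coordinates as unknowns, and
show that the Landau-Lifshitz complex of a stationary vacuum field of
non-zero mass can be removed only for the Kerr metric (Theorem 1). For static
fields we obtain an order-by-order statement which also covers the other
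prescriptions (Theorem 2). It shows that the four prescriptions disagree for
every such field other than Schwarzschild's, throughout an
infinite-dimensional class of coordinates that contains those of [11].

The plan is as follows. Section 2 describes the metrics, the admissible
coordinates and the consequences of the field equations. Section 3 treats
stationary metrics in the Landau-Lifshitz prescription. Section 4 treats
static metrics in the prescriptions of Einstein, Papapetrou and M\o ller.
Section 5 applies the results to the Weyl class, and Section 6 discusses
their scope.

\section{The Stationary Metrics}

We use the signature $(-,+,+,+)$. The indices $a,\dots,e$ run from $0$ to $3$
and the indices $i,j,l,m,p,q$ from $1$ to $3$. A stationary metric has the
form
\begin{equation}
ds^2=-V(dt+A_idx^i)^2+V^{-1}h_{ij}dx^idx^j,\qquad V=e^{2\psi}.
\end{equation}
The operators $\nabla,\Delta,\dv,\curl$ and the dot product are the flat ones
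of the coordinates $x^i$. We write $\one$ for the unit matrix, $\cof$ for the
cofactor matrix, $\sqrt h$ for $(\det h_{ij})^{1/2}$, and
\[
P^{ij}=\sqrt h\,h^{ij},\qquad \Pi=P-\one .
\]
In terms of the twist potential $\chi$, the vacuum equations are [15]
\begin{align}
\chi_{,i}&=V^2h_{ij}(\curl A)^j/\sqrt h,\label{twist}\\
R_{ij}(h)&=2\psi_{,i}\psi_{,j}+\tfrac12V^{-2}\chi_{,i}\chi_{,j},\label{ric}\\
(P^{ij}\psi_{,j})_{,i}&=-\tfrac12V^{-2}P^{ij}\chi_{,i}\chi_{,j}.\label{lap}
\end{align}
With the Ernst potential $\Xi=(1-V-i\chi)/(1+V+i\chi)$ they imply
\begin{equation}
\Delta_h\Xi=-\frac{2\bar\Xi\,h^{ij}\Xi_{,i}\Xi_{,j}}{1-|\Xi|^2},\qquad
R_{ij}(h)=\frac{2\,{\rm Re}(\Xi_{,i}\bar\Xi_{,j})}{(1-|\Xi|^2)^2}.
\label{ernst}
\end{equation}
The metric is static if $dA=0$. We do not require $A=0$ in that case.

Put $r=|x|$ and $n=x/r$. Coordinates on a neighbourhood $r>r_0$ of infinity
will be called {\it asymptotically Cartesian} if $\partial_t$ is the
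stationary Killing vector and
\begin{equation}
g_{ab}\sim\eta_{ab}+g^{(1)}_{ab}+g^{(2)}_{ab}+\cdots .\label{exp}
\end{equation}
A superscript $(s)$ always denotes a smooth term homogeneous of degree $-s$
in $x$. The series is asymptotic and may be differentiated term by term.
Neither convergence nor any symmetry is assumed. We normalize $\chi$ to
vanish at infinity.

We shall use the theorem of Beig, Simon and Kundu [16]: an asymptotically
flat stationary vacuum solution of non-zero mass has well-defined
Geroch-Hansen multipole moments, and these determine it near infinity up to
isometry. The moments are limits at infinity of tensors formed from finitely
many derivatives of $h,\psi,\chi$, using a conformal factor of order $r^{-2}$
which is a function of $\psi$ and $\chi$. A change that decays faster than
every power of $r$ does not affect these limits. Hence
\begin{quote}
(U)\quad Two vacuum solutions of non-zero mass with the same expansion
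(\ref{exp}) are isometric near infinity.
\end{quote}

\subsection{Homogeneous Tensors}

Homogeneous fields are specified by their components at $r=1$ in an
orthonormal frame. The index $r$ is radial and $I,J$ are tangential. The unit
sphere has metric $\sigma$, derivative $D$ and mean value
$\langle\cdot\rangle$. The degree of a spherical harmonic is denoted by
$\ell$.

Let $E(v)_{ij}=v_{(i,j)}$ be the strain of a vector field $v$. If $v$ has
degree $-k$, radial component $f$ and tangential part $v_\top$, then
\begin{gather}
E_{rr}=-kf,\quad 2E_{rI}=D_If-(k+1)v_I,\quad
E_{IJ}=f\sigma_{IJ}+D_{(I}v_{J)},\label{strain}\\
(\curl v)_r=\epsilon_{IJ}D_Iv_J,\qquad
(\curl v)_\top=n\times[(1-k)v_\top-Df].\label{curl}
\end{gather}
For a symmetric tensor $\kappa$ define
\begin{equation}
(\inc\kappa)^{ij}=\epsilon^{ipq}\epsilon^{jlm}\kappa_{qm,pl},\qquad
\tr\inc\kappa=(\delta_{ij}\tr\kappa-\kappa_{ij})_{,ij}.\label{inc}
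\end{equation}
This is twice the linearized Einstein tensor of $\one+\kappa$. By
Saint-Venant's theorem, it vanishes on $\mathbb R^3\setminus\{0\}$ exactly
when $\kappa$ is a strain.

Let $\kappa$ have degree $-s$ with $s\ge2$. By Eq.(\ref{strain}), subtracting
a homogeneous strain removes $\kappa_{rr}$ and $\kappa_{rI}$ and leaves the
tangential tensor
\begin{equation}
\T_s(\kappa)_{IJ}=\kappa_{IJ}+\frac2sD_{(I}\kappa_{J)r}
+\frac{D_ID_J\kappa_{rr}}{s(s-1)}+\frac{\kappa_{rr}}{s-1}\sigma_{IJ}.
\end{equation}
The linearized curvature of $dr^2+r^2(\sigma+r^{-s}\T_s)$ has the components
\begin{equation}
R^{\rm lin}_{rIrJ}(\kappa)=-\tfrac12s(s-1)\T_s(\kappa)_{IJ}.\label{rlin}
\end{equation}
Thus $\inc\kappa=0$ is equivalent to $\T_s(\kappa)=0$, and also to
$\kappa=2E(v)$ with $v$ homogeneous of degree $1-s$.

Write $(du\cdot dv)_{ij}=u_{,(i}\cdot v_{,j)}$. The tensor $2\,dn\cdot dv$
has $rr$, $rI$ and $IJ$ components $0$, $-kv_I$ and
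$2f\sigma_{IJ}+2D_{(I}v_{J)}$. Therefore
\begin{equation}
\T_{k+2}(2\,dn\cdot dv)_{IJ}=2f\sigma_{IJ}+\frac4{k+2}D_{(I}v_{J)}.
\label{ndv}
\end{equation}

If the trace-free part of $D_{(I}v_{J)}$ vanishes, $v_\top$ is a conformal
Killing vector of the sphere. Then there are a harmonic $y$ with $\ell=1$ and
a constant vector $b$ such that
\begin{equation}
v_\top=Dy+b\times n,\qquad D_{(I}v_{J)}=-y\sigma_{IJ}.\label{ckv}
\end{equation}
In this case $\omega=\curl v$ has the components
\begin{equation}
\omega_r=2b\cdot n,\qquad
\omega_\top=(1-k)D(b\cdot n)+n\times D[(1-k)y-f].\label{om}
\end{equation}

\subsection{The Leading Terms}

By Eq.(\ref{lap}), $\psi^{(1)}$ is harmonic, so $\psi^{(1)}=-M/r$, where $M$
is the mass. {\it We assume $M\ne0$ throughout.} Eq.(\ref{twist}) gives
$\nabla\chi^{(1)}=\curl A^{(1)}$. Hence $\chi^{(1)}$ is a multiple of $1/r$
whose gradient has no flux, and so it vanishes. It follows that
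\begin{equation}
A^{(1)}=dT,\qquad T=c\ln r+U(n),\qquad \chi^{(2)}=-K\cdot n/r^2 .
\end{equation}
Here $c$ is a constant, and the constant vector $K$ is twice the angular
momentum, up to sign.

Eq.(\ref{ric}) gives $\inc h^{(1)}=0$, so $h^{(1)}=2E(a)$ for some vector
field $a$. The field $r\partial_ra$ has zero strain and is a rigid motion.
After subtracting an infinitesimal rotation from $a$, we have
$a=a_*\ln r+a_0(n)$ with $a_*$ constant. For any harmonic function $u$ and
any vector field $v$,
\begin{equation}
\Delta(v\cdot\nabla u)=-\dv\{[(\dv v)\one-2E(v)]\nabla u\}.\label{id}
\end{equation}
Since $\Pi^{(1)}=(\dv a)\one-2E(a)$, Eqs.(\ref{lap}) and (\ref{id}) show that
$\psi^{(2)}-Ma\cdot n/r^2$ is harmonic. The $\ell=1$ part of its Laplacian is
$3Ma_*\cdot n/r^4$, so $a_*=0$. Thus $a$ has degree zero, and we can fix its
additive constant by
\[
\psi^{(2)}=Ma\cdot n/r^2 .
\]
A translation of the coordinates adds an arbitrary constant vector to $a$.

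For the next order we use the exact formula
\begin{equation}
R_{ijlm}=R^{\rm lin}_{ijlm}(h)
+h^{pq}(\Gamma_{pjl}\Gamma_{qim}-\Gamma_{pjm}\Gamma_{qil}).\label{riem}
\end{equation}
For $h=\one+2E(v)$ we have $\Gamma_{pjl}=v_{p,jl}$, and the part of
Eq.(\ref{riem}) quadratic in $v$ equals $-R^{\rm lin}(dv\cdot dv)$. In three
dimensions we also have, to leading order,
\begin{equation}
R_{rIrJ}=R_{IJ}+\tfrac12(R_{rr}-\tr_\sigma R)\sigma_{IJ}.\label{three}
\end{equation}
By Eq.(\ref{ric}), the $r^{-4}$ term on the right is $M^2\sigma_{IJ}$. It
must equal $R^{\rm lin}_{rIrJ}(h^{(2)}-da\cdot da)$. Using Eq.(\ref{rlin}),
we obtain
\begin{equation}
\T_2(h^{(2)})_{IJ}=D_Ia\cdot D_Ja-M^2\sigma_{IJ}.\label{second}
\end{equation}

We call the coordinates {\it centred} if $a=\alpha n$ and $U$ is constant. In
centred coordinates
\begin{equation}
h^{(1)}=\frac{2\alpha}r(\one-nn),\quad \Pi^{(1)}=\frac{2\alpha}r\,nn,\quad
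A^{(1)}=\frac cr\,n,\quad \psi^{(2)}=\frac{M\alpha}{r^2}.\label{centred}
\end{equation}
If $g^{(1)}_{ab}$ is spherically symmetric, a translation makes the
coordinates centred.

\subsection{Comparison of Two Solutions}

Consider two solutions in centred coordinates whose expansions agree through
order $r^{-k}$, where $k\ge1$. Let $\delta$ denote their difference. At the
first order where they may differ, Eqs.(\ref{twist})--(\ref{lap}) reduce to
their flat linearizations. Hence
\begin{equation}
\delta\psi^{(k+1)}=\varphi,\quad \delta\chi^{(k+1)}=\zeta,\quad
\curl\delta A^{(k+1)}=\nabla\zeta,\quad \delta h^{(k+1)}=2E(v).
\end{equation}
Here $\varphi$ and $\zeta$ are harmonics with $\ell=k$, and $v$ has degree
$-k$. For $k=1$, centring gives $\varphi=0$. We keep the notation $f,v_I$ and
$\omega=\curl v$. If $\zeta=0$, we write $\delta A^{(k+1)}=d\tau$ with $\tau$
of degree $-k$.

At order $r^{-k-4}$, Eq.(\ref{ric}) gives $\delta R_{rr}=-4M(k+1)\varphi$ and
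$\delta R_{IJ}=0$. The twist does not contribute, because $d\chi=O(r^{-3})$.
By Eq.(\ref{riem}), the difference of the curvatures at this order is
$R^{\rm lin}(\delta h^{(k+2)}-2\alpha\,dn\cdot dv)$. Using
Eqs.(\ref{rlin}), (\ref{ndv}) and (\ref{three}), we get
\begin{equation}
\T_{k+2}(\delta h^{(k+2)})_{IJ}=2\alpha f\sigma_{IJ}
+\frac4{k+2}\left(\alpha D_{(I}v_{J)}+M\varphi\,\sigma_{IJ}\right).
\label{key}
\end{equation}
Similarly, Eqs.(\ref{lap}) and (\ref{id}) show that
$\delta\psi^{(k+2)}-v\cdot\nabla\psi^{(1)}-a\cdot\nabla\varphi$ is harmonic.
Thus
\begin{equation}
\delta\psi^{(k+2)}=Mf-(k+1)\alpha\varphi
+(\text{a harmonic with }\ell=k+1).\label{dpsi}
\end{equation}

\section{Energy and Momentum for the Stationary Metrics}

\subsection{Landau-Lifshitz's Prescription}

With $\gd^{ab}=\sqrt{-g}\,g^{ab}$, the complex of Landau and Lifshitz [2] is
\begin{equation}
16\pi L^{ab}=\lambda^{abc}{}_{,c},\qquad
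\lambda^{abc}=(\gd^{ab}\gd^{cd}-\gd^{ac}\gd^{bd})_{,d}.
\end{equation}
The components needed here are
\[
\gd^{ij}=P^{ij},\qquad \gd^{0i}=-(PA)^i,\qquad
\gd^{00}=-\sqrt h\,V^{-2}+A\cdot PA .
\]
Define one-forms $\lambda^a$ by $\lambda^{ajl}=\epsilon^{jlm}\lambda^a_m$.
Since $\cof P=h$, we have
$P^{ij}P^{pl}-P^{il}P^{pj}=\epsilon^{ipq}\epsilon^{jlm}h_{qm}$. Together with
Eq.(\ref{twist}), this gives
\begin{equation}
\lambda^i_m=\epsilon^{ipq}h_{qm,p},\qquad
\lambda^0=\sqrt h\,V^{-2}d\chi-A_i\lambda^i.\label{lam}
\end{equation}
A term $2E(v)$ in $h$ contributes $d(\curl v)^i$ to $\lambda^i$. We obtain
the exact expressions
\begin{align}
16\pi L^{ij}&=(\inc h)^{ij},\label{Lij}\\
16\pi L^{0j}&=(\curl\lambda^0)^j,\label{L0j}\\
16\pi L^{00}&=-\left[V^{-2}(\cof h)^{ij}+(PA)^i(PA)^j
-(A\cdot PA)P^{ij}\right]_{,ij}.\label{L00}
\end{align}
In particular, the stresses are linear in $h$.

\subsection{The Leading Order}

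Suppose that $L^{ab}=O(r^{-5})$. Eqs.(\ref{second}) and (\ref{Lij}) give
$D_Ia\cdot D_Ja=M^2\sigma_{IJ}$. Thus $a/|M|$ is an isometric immersion of
the unit sphere in $\mathbb R^3$. By Liebmann's rigidity theorem [17], it is
the restriction of a Euclidean isometry. After a translation we therefore
have
\[
a=\alpha\,On,\qquad \alpha=\pm M,\qquad O\in SO(3).
\]

We first show that $A^{(1)}\ne0$. Recall that
\begin{equation}
\cof(\one+\kappa)=\one+(\tr\kappa)\one-\kappa+\cof\kappa .\label{cof}
\end{equation}
The term $h^{(2)}$ drops out of Eq.(\ref{L00}) by Eq.(\ref{inc}). So
$S^{ij}{}_{,ij}=0$, where, with $E=E(a)$,
\begin{equation}
S=4\cof E+\frac{8M}r[(\dv a)\one-E]
+\frac{8M^2-4Ma\cdot n}{r^2}\one+\nabla T\,\nabla T-|\nabla T|^2\one .
\label{S}
\end{equation}
For a symmetric tensor of degree $-2$ one has
$S^{ij}{}_{,ij}=S_{II}+D_ID_JS_{IJ}$. Hence $\langle S_{II}\rangle=0$. Put
$u_I=2E_{rI}=n\cdot D_Ia$. Since $E_{rr}=0$, we have $4(\cof E)_{II}=-|u|^2$
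and $\langle\dv a\rangle=2\langle a\cdot n\rangle$. As $|u|$ and $|a|$ are at
most $|M|$, it follows that
\begin{equation}
2c^2+\langle|DU|^2\rangle
=16M^2+8M\langle a\cdot n\rangle-\langle|u|^2\rangle\ge7M^2 .\label{mean}
\end{equation}

Next we show that $O$ is the identity. Otherwise $O$ is a rotation through an
angle $\beta\in(0,2\pi)$ about some axis $\hat z$. Use polar angles
$\theta,\phi$ about this axis, and put $\mu=\cos\theta$ and
$q=\cot(\beta/2)$. Then
\[
\omega_0:=\curl a=\frac{\alpha(1-\cos\beta)}r
\left[q(\hat z+\mu n)+\mu\,\hat z\times n\right].
\]
By Eqs.(\ref{lam}) and (\ref{L0j}), the form $\nabla T\cdot d\omega_0$ is
closed. Being homogeneous, it equals $\frac12d(\nabla T\cdot\omega_0)$, so
that $\nabla T\cdot d\omega_0=\omega_0\cdot d\nabla T$. We evaluate this on
$\partial_\phi$, using $\partial_\phi\omega_0=\hat z\times\omega_0$ and
$\partial_\phi\nabla T=\hat z\times\nabla T+\nabla U_{,\phi}$. The result is
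$\omega_0\cdot\nabla U_{,\phi}=2\nabla T\cdot(\hat z\times\omega_0)$, that
is,
\begin{equation}
q(1-\mu^2)U_{,\mu\phi}+\mu U_{,\phi\phi}
=2q\mu U_{,\phi}+2\mu(1-\mu^2)(\mu U_{,\mu}-c).
\end{equation}
Write $U=\sum U_m(\mu)e^{im\phi}$. For $m=0$ we get $\mu U_0'=c$. Smoothness
at $\mu=0$ forces $c=0$, and $U_0$ is constant. For $m\ne0$ we get
\[
(1-\mu^2)(imq-2\mu^2)U_m'=\mu(m^2+2imq)U_m .
\]
If $q=0$, the solution on each hemisphere is a multiple of
$|\tan\theta|^{m^2/2}$, which is unbounded at the equator. If $q\ne0$, the
equation is regular for $|\mu|<1$. A non-zero solution then behaves at the
pole like $(1-\mu)^\nu$ with $\nu=(m^2+2imq)/(4-2imq)$. This exponent is not
real, so the solution is not smooth. In both cases $U_m=0$. Thus $c=0$ and
$DU=0$, which contradicts Eq.(\ref{mean}).

We now have $a=\alpha n$. The double divergence of the last two terms in
Eq.(\ref{S}) is
\begin{equation}
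(\Delta T)^2-T_{,ij}T_{,ij}=2\left[\det(D_ID_JU)-|DU|^2-c^2\right].
\label{hess}
\end{equation}
Hence $S^{ij}{}_{,ij}=0$ and Eq.(\ref{mean}) give
\[
\det(D_ID_JU)-|DU|^2=c^2-8M^2-4M\alpha=-\tfrac12\langle|DU|^2\rangle .
\]
The left side is non-negative at a maximum of $U$, so $U$ is constant. We
have proved the following.

\begin{lemma}
If $L^{ab}=O(r^{-5})$, then after a translation the coordinates are centred,
and
\begin{equation}
\alpha=\pm M,\qquad c^2=8M^2+4M\alpha\ne0.\label{branch}
\end{equation}
\end{lemma}

\subsection{The Higher Orders}

Take two solutions as in Section 2.3, with the same $K$, and suppose that
both have $L^{ab}=O(r^{-k-5})$. By Eq.(\ref{Lij}), the right side of
Eq.(\ref{key}) vanishes. Its trace-free part gives Eq.(\ref{ckv}), and its
trace gives
\begin{equation}
(k+2)\alpha f=2\alpha y-2M\varphi.\label{trace}
\end{equation}
In particular $\langle f\rangle=0$.

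In centred coordinates $\lambda^i$ and $d\chi$ are $O(r^{-3})$. Therefore
\[
\delta\lambda^0=d\,\delta\chi
+\frac1r\left[(4M+2\alpha)d\zeta-c\,n\cdot d\omega\right]+O(r^{-k-4}),
\]
and the middle term must be closed. Since
$n\cdot d\omega=d\omega_r-\omega\cdot dn$, the $rI$ component of its exterior
derivative gives
\[
D\left[(4M+2\alpha)\zeta-c\,\omega_r\right]+c(k+2)\omega_\top=0 .
\]
We insert Eq.(\ref{om}). Gradients and rotated gradients are orthogonal on
the sphere, so the two parts vanish separately. With Eq.(\ref{trace}) we get
\begin{gather}
f=(1-k)y,\qquad 2M\varphi=k(k+1)\alpha y,\label{polar}\\
(4M+2\alpha)\zeta=k(k+1)\,c\,b\cdot n.\label{axial}
\end{gather}
Now $\varphi$ and $\zeta$ have $\ell=k$, while $y$ and $b\cdot n$ have
$\ell=1$. For $k\ge2$ all four must vanish. For $k=1$ we already know that
$\varphi=\zeta=0$, and the same follows. Thus $v=0$ and
$\delta A^{(k+1)}=d\tau$.

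Finally consider Eq.(\ref{L00}) at order $r^{-k-4}$. The term
$\delta h^{(k+2)}$ drops out by Eq.(\ref{inc}). The term $\delta\psi^{(k+2)}$
drops out because it is harmonic, by Eq.(\ref{dpsi}). What remains is the
variation of the left side of Eq.(\ref{hess}), namely
\[
2(\Delta T\,\Delta\tau-T_{,ij}\tau_{,ij})=4ck(k+1)\tau .
\]
So $\tau=0$, and the solutions agree to one more order. Induction gives

\begin{lemma}
Two solutions in centred coordinates with the same $M,\alpha,c,K$ and with
$L^{ab}=O(r^{-k-5})$ have the same expansion through order $r^{-k-1}$.
\end{lemma}

\subsection{The Two Branches}

Suppose now that $L^{ab}$ decays faster than every power of $r$. We examine
the two values of $\alpha$ in Eq.(\ref{branch}).

\medskip\noindent{\it The branch $\alpha=-M$, $c=\pm2M$.} The Kerr metric in
Kerr-Schild Cartesian coordinates has $L^{ab}=0$ [6,7]. It has
$V=1-2M/r+O(r^{-3})$ and satisfies Eq.(\ref{centred}) with $\alpha=-M$.
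Ingoing and outgoing coordinates give the two signs of $c$. The rotation
parameter and the axis can be chosen to give any $K$. By Lemma 2, our
solution has the expansion of a Kerr metric.

\medskip\noindent{\it The branch $\alpha=M$, $c^2=12M^2$.} This branch
contains the Schwarzschild metric with areal radius $r+2M$. Put $B=1+2M/r$
and take
\begin{equation}
V=\frac1B,\quad h=dr^2+Br^2\sigma,\quad A=W\,dr,\quad
W^2=\frac{4M^2}{r^2}\left(B+1+\frac1B\right).\label{schw}
\end{equation}
Here $\lambda^i=\lambda^0=0$. The tensor in Eq.(\ref{L00}) has radial
eigenvalue $B^4$ and tangential eigenvalue $B^3-BW^2$. Its divergence is
$-4Mn/r^2$, and hence $L^{ab}=0$. We choose the sign so that
$W=c/r+O(r^{-3})$. If $K=0$, Lemma 2 shows that our solution has the
expansion of Eq.(\ref{schw}). It remains to exclude $K\ne0$.

We say that the terms of order $r^{-k-1}$ in $\psi,A,h$ have {\it level} $k$.
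Once the terms of level $k+1$ are eliminated, the equations used in Sections
2.3 and 3.3 form a linear system for the terms of level $k$. Its left side is
independent of $K$, commutes with $O(3)$ and is injective (for $k=1$, once
$K$ is prescribed). Its right side consists of products of derivatives of
earlier terms whose levels add up to at most $k$. Apply an $O(3)$-covariant
left inverse on each space of spherical harmonics. By induction, the terms of
level $k$ are given by covariant polynomials of degree at most $k$ in the
axial vector $K$. Their constant parts are those of Eq.(\ref{schw}).

The part of degree $j$ in $K$ is invariant under $x\to-x$ and contains only
$\ell=j,j-2,\dots$. So through level 2 the $\ell=1$ part of each equation is
linear in $K$, and through level 3 the $\ell=2$ part is quadratic in $K$. We
may therefore treat these parts separately, even though $K$ need not be
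small.

Since $\inc h$ vanishes to all orders, we have $h=\one+2E(Y)$ as a series,
with $Y=Mn+O(r^{-1})$. Then $\lambda^i=d\omega^i$, where now
$\omega=\curl Y$. In the auxiliary coordinates $X=x+Y$ we have
\begin{equation}
h=dX\cdot dX-dY\cdot dY,\label{embed}
\end{equation}
and $\omega$ is dual, in the coordinates $x$, to the two-form
$d(Y\cdot dx)=d(Y\cdot dX)$. Put $R=|X|$ and $N=X/R$. We take $\hat z$ along
the vector $K$ and from now on write $K$ for its length. To second order in
$K$,
\begin{equation}
Y=MN+\frac GR\,\hat z\times N+(F_0+FP_2)N+H\,DP_2 ,
\end{equation}
where $P_2=P_2(\hat z\cdot N)$ is the Legendre polynomial. The function
$G(R)=O(1)$ is linear in $K$. The functions $F_0,F,H$ of $R$ are quadratic in
$K$ and are $O(R^{-2})$. To first order in $K$, the point $X$ has radius
$r+M$, polar angle $\theta$ and azimuth $\phi+G/(Rr)$. Computing
$d(Y\cdot dX)$, we find to second order the orthonormal components
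\begin{gather}
\omega_r=\frac{2G\cos\theta}{r^2},\qquad
\omega_\theta=-\frac{G'\sin\theta}r,\qquad
\omega_\phi=-\frac{3\Lambda\sin\theta\cos\theta}r,\\
\Lambda=(RH)'-F+\frac23G\left(\frac G{Rr}\right)'.\label{Lambda}
\end{gather}

At first order in $K$, the solution of Eq.(\ref{twist}) is
$\chi=-K\cos\theta/(r+2M)^2$, $A_\phi=K\sin\theta/r^2$. Also
$\sqrt h\,V^{-2}=B^3$. The $dr\wedge d\theta$ component of $d\lambda^0=0$
becomes
\[
-\frac{6MK}{r^4}=-\frac{2GW'}{r^2}+\left(\frac{WG'}r\right)'+O(r^{-6}).
\]
For $G=G_0+G_1/r+\cdots$, the right side is
$2cG_0/r^4+6cG_1/r^5+O(r^{-6})$. Hence
\begin{equation}
G=G_0+O(r^{-2}),\qquad G_0=-3MK/c.\label{G}
\end{equation}

At second order we first use Eq.(\ref{ernst}) in the coordinates $X$, with
superscripts referring to powers of $R$. There $h-\one=O(R^{-2})$, and the
nonlinear terms in the equation for $\Xi$ are at least cubic. It follows that
$\Xi^{(2)}$ is a harmonic dipole, linear in $K$. Next, $\Delta\Xi^{(3)}$ is
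independent of $K$, so $\Xi^{(3)}$ has no part linear in $K$. Also
$\Delta\Xi^{(4)}$ is at most linear in $K$, so $\Xi^{(4)}$ has no $\ell=2$
part. Consequently the Ricci tensor has no $\ell=2$ part at order $R^{-7}$.
The nonlinear terms of the curvature at this order are at most linear in $K$.
Thus $\T_5(h^{(5)})$ has no $\ell=2$ part.

Let $F_s,H_s$ be the coefficients of $R^{-s}$ in $F,H$. By Eq.(\ref{G}), the
term of Eq.(\ref{embed}) quadratic in $G$ contributes nothing at order
$R^{-5}$. Eq.(\ref{ndv}) then gives
$2F_3P_2\sigma_{IJ}+\frac45H_3D_ID_JP_2=0$, so $F_3=H_3=0$. Substituting in
Eq.(\ref{Lambda}), we obtain
\begin{equation}
\Lambda=-\frac{F_2+H_2}{(r+M)^2}-\frac{4G_0^2}{3r^3}+O(r^{-4}).\label{La1}
\end{equation}

On the other hand, the $d\phi$ coefficient of a closed axisymmetric one-form
is constant, and it vanishes on the axis. Applied to $\lambda^0$, this gives
$A\cdot(\hat z\times\omega)=0$. At second order in $K$ this reads
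$W\omega_\phi\sin\theta=A_\phi(\omega_r\sin\theta+\omega_\theta\cos\theta)$.
Through level 3 we get
\begin{equation}
\Lambda=-\frac{K(2G-rG')}{3r^3W}+O(r^{-4})
=\frac{2G_0^2}{9Mr^2}+O(r^{-4}).\label{La2}
\end{equation}
Comparing Eqs.(\ref{La1}) and (\ref{La2}) at orders $r^{-2}$ and $r^{-3}$, we
find
\[
M(F_2+H_2)=-\tfrac29G_0^2,\qquad M(F_2+H_2)=\tfrac23G_0^2 .
\]
Hence $G_0=0$, and $K=0$ by Eq.(\ref{G}).

In both branches the solution has the expansion of a Kerr metric. We count
the Schwarzschild metric as a member of the Kerr family, and place no bound
on the rotation parameter. Using (U), and [6] for the converse, we arrive at
the main result.

\begin{theorem}
For a stationary vacuum solution with $M\ne0$ the following are equivalent.
\begin{enumerate}
\item[(i)] In some asymptotically Cartesian coordinates, $L^{ab}=0$.
\item[(ii)] In some asymptotically Cartesian coordinates, $L^{ab}$ decays
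faster than every power of $r$.
\item[(iii)] The solution is isometric to a Kerr solution near infinity.
\end{enumerate}
\end{theorem}

\section{Energy and Momentum for the Static Metrics}

In this section $\chi=0$ and the coordinates are centred. We compare a
solution with its image under an arbitrary rotation. If the solution is
spherically symmetric through order $r^{-k}$, Section 2.3 applies with
$\zeta=0$, and $f$ and $\tau$ have zero mean. If the differences vanish for
every rotation, the symmetry extends to order $r^{-k-1}$. Lemma 2 supplies
this step for the Landau-Lifshitz complex. We now establish it for the other
prescriptions. Since $A$ does not occur in Eqs.(\ref{key}) and (\ref{dpsi}),
the induction may also be made on $\psi$ and $h$ alone, as it is in Sections
4.1 and 4.3.

\subsection{Einstein's Prescription}

Einstein's complex [1] is
\begin{equation}
16\pi\Theta_a^b=\left(\frac{g_{ad}}{\sqrt{-g}}\lambda^{dbc}\right)_{,c}.
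\end{equation}
When Eq.(\ref{lam}) is substituted with $\chi=0$, the terms containing $A$
cancel from the stresses, and
\begin{equation}
16\pi\Theta_i^j=\left[\curl\left((P^{-1})_{il}\lambda^l\right)\right]^j .
\end{equation}
Suppose that $\Theta_i^j=O(r^{-k-5})$. Since $\lambda^l=O(r^{-3})$, the term
of order $r^{-4}$ is $\inc h^{(2)}$. Thus $\alpha=\pm M$ by
Eq.(\ref{second}). At order $r^{-k-4}$ we have
\[
16\pi\,\delta\Theta_i^j=(\inc\delta h^{(k+2)})^{ij}
-2\alpha\left[\curl(n_iZ/r)\right]^j,\qquad Z=n\cdot d\omega .
\]
The first term is symmetric. The antisymmetric part therefore gives
\[
(Z_r/r)_{,j}=(n_iZ_j/r)_{,i}=-(k+1)Z_j/r^2 .
\]
The radial component of the left side is $-(k+3)Z_r/r^2$. Hence $Z_r=0$, and
then $Z=0$. As $Z_r=-(k+1)\omega_r$ and $Z_I=D_I\omega_r-\omega_I$, we obtain
\begin{equation}
\omega=0.\label{omzero}
\end{equation}
It follows that $\inc\delta h^{(k+2)}=0$, so Eqs.(\ref{ckv}) and
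(\ref{trace}) hold. Eqs.(\ref{om}) and (\ref{omzero}) then give $b=0$ and
Eq.(\ref{polar}). As before, $\varphi=0$ and $v=0$.

\subsection{Papapetrou's Prescription}

Papapetrou's complex [3] is
\begin{equation}
16\pi\Omega^{ab}=(\gd^{ab}\eta^{cd}-\gd^{ac}\eta^{bd}
+\gd^{cd}\eta^{ab}-\gd^{bd}\eta^{ac})_{,cd}.
\end{equation}
It is the part of $L^{ab}$ linear in $\gd^{ab}-\eta^{ab}$. Using
$h=\cof(\one+\Pi)$, Eq.(\ref{cof}) and $\curl A=0$, we find
\begin{gather}
16\pi\Omega^{ij}=[\inc(h-\cof\Pi)]^{ij},\qquad
16\pi\Omega^{0j}=[\curl\curl(\Pi A)]^j,\label{pap}\\
16\pi(\Omega^{00}+\Omega^{ii})=\Delta Q,\qquad Q=\gd^{00}+\tr P .
\end{gather}
With $h=\one+2\kappa$ we have, up to cubic terms,
\begin{equation}
Q=2+4\psi-8\psi^2+4\psi\tr\kappa+2\kappa_{ij}\kappa_{ij}-(\tr\kappa)^2+A_iA_i.
\label{Q}
\end{equation}
Suppose that $\Omega^{ab}=O(r^{-k-5})$. Since $\cof\Pi^{(1)}=0$,
Eq.(\ref{second}) gives $\alpha=\pm M$. The term
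$Q^{(2)}=(c^2-8M^2-4M\alpha)/r^2$ must be harmonic. So Eq.(\ref{branch})
holds again.

For the stresses we need
\begin{equation}
(\delta\cof\Pi)^{(k+2)}_{IJ}
=2\alpha\left[-kf\sigma_{IJ}+2D_{(I}v_{J)}-(D\cdot v_\top)\sigma_{IJ}\right],
\label{dcof}
\end{equation}
the other components being zero. This follows from Eqs.(\ref{strain}) and
(\ref{centred}) with $\delta\Pi^{(k+1)}=(\dv v)\one-2E(v)$. By
Eq.(\ref{pap}), the right sides of Eqs.(\ref{key}) and (\ref{dcof}) are
equal. The trace-free part gives Eq.(\ref{ckv}), and the trace gives
\begin{equation}
(k+1)(k+2)\alpha f=2\alpha y-2M\varphi.\label{P3}
\end{equation}

For the momentum density we need $Z=\delta(\Pi A)^{(k+2)}$. Its components
are
\[
Z_r=c[(k+2)f-2y]-2\alpha k\tau,\qquad Z_\top=c[(k+1)v_\top-Df].
\]
The part $c(k+1)r^{-k-2}\,b\times n$ is divergence-free, and its double curl
is $-ck(k+1)(k+3)r^{-k-4}\,b\times n$. By Eq.(\ref{curl}), the remaining part
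has curl
\[
-n\times D\left[Z_r-c(k+1)f+c(k+1)^2y\right].
\]
The radial component of $\curl\curl Z=0$ says that the last bracket is
harmonic on the sphere. Its mean is zero, so it vanishes. We conclude that
\begin{equation}
2\alpha k\tau=c[f+(k^2+2k-1)y],\qquad b=0.\label{P2}
\end{equation}

Lastly, Eq.(\ref{Q}) gives
\[
\tfrac14\delta Q^{(k+2)}=\delta\psi^{(k+2)}+(4M+2\alpha)\varphi
-M[(2-k)f-2y]+\alpha kf-\tfrac12ck\tau .
\]
This must be a harmonic with $\ell=k+1$, whereas $f,y,\varphi,\tau$ contain
only $\ell=1$ and $\ell=k$. Using Eqs.(\ref{dpsi}), (\ref{branch}) and
(\ref{P2}), we get
\[
(k-2)(M+\alpha)f+[2M-(2\alpha+M)(k^2+2k-1)]y+[4M-(k-1)\alpha]\varphi=0 .
\]
Eliminating $f$ by Eq.(\ref{P3}), we are left with
\begin{align*}
(k+1)^2y+(k+3)\varphi&=0&&(\alpha=-M),\\
(5-6k-3k^2+\epsilon_k)y+(5-k-\epsilon_k)\varphi&=0&&(\alpha=M),
\end{align*}
where $\epsilon_k=4(k-2)/[(k+1)(k+2)]$. Since $|\epsilon_k|<1$ and
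$\epsilon_5\ne0$, none of the four coefficients vanishes. For $k=1$ we have
$\varphi=0$, and for $k\ge2$ the harmonics $y$ and $\varphi$ have different
degrees. Thus $y=\varphi=0$, and then $v=0$ and $\tau=0$.

\subsection{M\o ller's Prescription}

M\o ller's complex [4] is
\begin{equation}
8\pi M_a^b=\left[\sqrt{-g}\,(g_{ad,e}-g_{ae,d})g^{be}g^{cd}\right]_{,c}.
\end{equation}
As is well known, $M_0^b$ is the Komar current [18] of the Killing vector
$\partial_t$. It is proportional to the Ricci tensor, so $M_0^0=0$ for every
vacuum solution considered here. (The non-zero value given for the Erez-Rosen
metric in [11] lacks the term $\rho\psi_{,zz}$, which completes it to the
Laplace equation.)

We say that {\it the four prescriptions agree} if
\begin{equation}
\Theta_a^b=\eta_{ac}L^{cb}=\eta_{ac}\Omega^{cb},\qquad \Theta_0^0=M_0^0 .
\label{agree}
\end{equation}
This holds for the Schwarzschild metric in Kerr-Schild coordinates [7].
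Suppose that it holds up to $O(r^{-k-5})$.

In vacuum, $\Theta_a^b$ is a constant multiple of
$g_{cd,a}\,\partial\mathcal L/\partial g_{cd,b}-\delta_a^b\mathcal L$, where
Einstein's Lagrangian $\mathcal L$ is quadratic in first derivatives [1]. For
a time-independent metric this gives $\Theta_i^i=\Theta_0^0$. Hence
$\tr\inc h=O(r^{-k-5})$. If $\T_s(\kappa)=u\sigma$ for a function $u$ on the
sphere, Eq.(\ref{inc}) gives
\begin{equation}
\tr\inc\kappa=D_ID_Iu+2(s-1)^2u.\label{trinc}
\end{equation}
With Eq.(\ref{second}), this yields $\alpha=\pm M$.

The equality of $L^{ij}$ and $\Omega^{ij}$ makes the right side of
Eq.(\ref{dcof}) vanish. So $f=0$ and Eq.(\ref{ckv}) holds. The right side of
Eq.(\ref{key}) is then a multiple of $(M\varphi-\alpha y)\sigma$. Since
$\ell(\ell+1)<2(k+1)^2$ for $\ell=1$ and $\ell=k$, Eq.(\ref{trinc}) forces
$M\varphi=\alpha y$. Hence $\varphi=y=0$. Finally, $\Theta_i^j$ is symmetric
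to this order, so Eq.(\ref{omzero}) holds and $b=0$. Thus $v=0$, which
completes the induction step.

In each of the cases above, if the hypothesis holds for all $k$, then $\psi$
and $h$ are spherically symmetric to all orders. As $h^{(1)}_{rr}=0$, there
is a radial coordinate $R=r+O(1)$ in which $h=dR^2+\Sigma^2\sigma$ as a
series. The field equations become $(\Sigma^2)''=2$, $\Sigma^2\psi'=M$ and
$\Sigma''=-\Sigma\psi'^2$. After a shift of $R$ they give
\begin{equation}
\Sigma^2=R^2-M^2,\qquad \tanh\psi=-M/R,\label{birk}
\end{equation}
which is the Schwarzschild solution. The closed form $A$ is removed by
redefining $t$, and (U) applies. We collect these results, using Lemmas 1 and
2 for case (a).

\begin{theorem}
Let a static vacuum solution with $M\ne0$ be given in asymptotically
Cartesian coordinates, and let $k\ge1$. Assume one of the following.
\begin{enumerate}
\item[(a)] $L^{ab}=O(r^{-k-5})$.
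\item[(b)] $g^{(1)}_{ab}$ is spherically symmetric and
$\Theta_i^j=O(r^{-k-5})$.
\item[(c)] $g^{(1)}_{ab}$ is spherically symmetric and
$\Omega^{ab}=O(r^{-k-5})$.
\item[(d)] $g^{(1)}_{ab}$ is spherically symmetric and the four prescriptions
agree up to $O(r^{-k-5})$.
\end{enumerate}
Then, after a translation, $\psi$ and $h$ are spherically symmetric through
order $r^{-k-1}$. If the assumption holds for every $k$, the solution is
Schwarzschild near infinity.
\end{theorem}

\section{Energy and Momentum for the Weyl Metrics}

The asymptotically flat Weyl metrics [15] have $A=0$ and
\begin{equation}
h=e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\phi^2,\qquad
\psi=\sum_{j\ge0}\frac{a_j}{\bar r^{\,j+1}}P_j(z/\bar r),
\end{equation}
where $\bar r^2=\rho^2+z^2$. The function $\gamma$ vanishes at infinity and
satisfies $\gamma_{,\rho}=\rho(\psi_{,\rho}^2-\psi_{,z}^2)$ and
$\gamma_{,z}=2\rho\psi_{,\rho}\psi_{,z}$. We have $a_0=-M\ne0$, and we choose
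the origin so that $a_1=0$. The Schwarzschild values of $a_j$ are
$-M^{j+1}/(j+1)$ for even $j$ and zero for odd $j$. For any other Weyl
metric, let $k\ge2$ be the first index at which $a_k$ differs from this
value, and let $d_k\ne0$ be the difference.

Consider the scalar $\mathcal N=|M|\,|d\psi|_h/\sinh^2\psi$. By
Eq.(\ref{birk}) it equals $1$ for the Schwarzschild metric. Since $\gamma$
differs from its Schwarzschild value by $O(\bar r^{-k-2})$, we find
\begin{equation}
\mathcal N=1-\frac{(k-1)d_k}{M\bar r^{\,k}}P_k(z/\bar r)+O(\bar r^{-k-1}).
\end{equation}
Thus the oscillation of $\mathcal N$ over a distant level surface of $\psi$
has exact order $|\psi|^k$. If $\psi$ and $h$ were spherically symmetric
through order $r^{-k-1}$ in some coordinates, this oscillation would be
$O(|\psi|^{k+1})$. Hence none of the assumptions (a)--(d) can hold for this
$k$.

The bound is attained. Apply to the Weyl metric the transformation that takes
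the Schwarzschild metric of mass $M$ from Weyl coordinates to Kerr-Schild
Cartesian coordinates. The result differs from the Kerr-Schild metric by
$O(r^{-k-1})$. The linear parts of $\Theta$, $L$ and $\Omega$ equal that of
the Einstein tensor divided by $8\pi$. In vacuum, therefore, they consist of
terms of the types $\partial g\,\partial g$ and $(g-\eta)\partial^2g$. They
differ from their Kerr-Schild values, which are zero, by $O(r^{-k-4})$.

\begin{corollary}
For such a Weyl metric, $L^{ab}$ is not $o(r^{-k-4})$ in any asymptotically
Cartesian coordinates. Whenever $g^{(1)}_{ab}$ is spherically symmetric, the
same is true of $\Theta_a^b$, of $\Omega^{ab}$, and of the discrepancy in
Eq.(\ref{agree}). There are coordinates of this kind in which all of them are
$O(r^{-k-4})$.
\end{corollary}

Introduce prolate spheroidal coordinates by
$\rho^2=m^2(\xi^2-1)(1-\eta^2)$ and $z=m\xi\eta$, and let $Q_j$ be the
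Legendre functions of the second kind. The Erez-Rosen metric has
\[
\psi=-Q_0(\xi)-q_2Q_2(\xi)P_2(\eta),\qquad M=m,\qquad
d_2=-\tfrac2{15}q_2m^3 .
\]
The gamma metric, with parameter $\gamma_0$, has
\[
\psi=-\gamma_0Q_0(\xi),\qquad M=\gamma_0m,\qquad
d_2=\tfrac13\gamma_0(\gamma_0^2-1)m^3 .
\]
For $q_2\ne0$ and for $\gamma_0\ne0,\pm1$ respectively, Corollary 1 applies
with $k=2$. The fastest possible decay is then exactly $r^{-6}$.

\section{Conclusion}

We have asked which vacuum fields share the property found in [5--7] for
Kerr-Schild metrics. Among stationary fields of non-zero mass, only the Kerr
family allows the Landau-Lifshitz complex to be removed in asymptotically
Cartesian coordinates. The obstruction is visible in Eqs.(\ref{polar}) and
(\ref{axial}). The mass couples to each higher multipole, and the coordinate
freedom cannot cancel this coupling in both the stress and the momentum
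density.

The results separate two kinds of disagreement between prescriptions. In any
centred coordinates, Eqs.(\ref{second}), (\ref{S}) and (\ref{trinc}) give
\[
8\pi L^{00}=-\left[(\alpha+2M)^2+3M^2-c^2\right]r^{-4}+O(r^{-5}).
\]
The coordinates of [11] have $c=0$. There the Landau-Lifshitz energy density
differs from M\o ller's at order $r^{-4}$ for every metric, including
Schwarzschild's. A change of coordinates removes this discrepancy. For the
Erez-Rosen and gamma metrics a discrepancy between the complexes remains at
order $r^{-6}$. It is caused by the quadrupole moment and survives in all
coordinates with a spherical $1/r$ term.

Cooperstock's hypothesis [9] can be read as saying that suitable coordinates
remove all components of the complex from the vacuum. For the Landau-Lifshitz
complex and the coordinates admitted here, this reading fails for every
stationary field of non-zero mass except Kerr's. Our theorems use the
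stresses, so they do not exclude a weaker reading which concerns the energy
density alone.

We have not treated zero mass, or coordinates in which the metric depends on
time or lacks the expansion (\ref{exp}). It also remains open whether the
results for the complexes of Einstein and Papapetrou extend to rotating
fields and to an arbitrary $1/r$ term.

\vspace{1cm}

{\bf References}

\begin{description}

\item{[1]} Einstein, A.: Ann. Phys. (Leipzig) {\bf 49}(1916)769;
Freud, P.: Ann. Math. {\bf 40}(1939)417.

\item{[2]} Landau, L.D. and Lifshitz, E.M.: {\it The Classical Theory of
Fields} (Addison-Wesley, 1962).

\item{[3]} Papapetrou, A.: Proc. R. Irish Acad. {\bf A52}(1948)11.

\item{[4]} M\o ller, C.: Ann. Phys. (NY) {\bf 4}(1958)347.

\item{[5]} Schr\"odinger, E.: Phys. Z. {\bf 19}(1918)4.

\item{[6]} G\"urses, M. and G\"ursey, F.: J. Math. Phys. {\bf 16}(1975)2385.

\item{[7]} Aguirregabiria, J.M., Chamorro, A. and Virbhadra, K.S.: Gen.
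Relativ. Grav. {\bf 28}(1996)1393, gr-qc/9501002.

\item{[8]} Virbhadra, K.S.: Phys. Rev. {\bf D60}(1999)104041;
Xulu, S.S.: gr-qc/0702066.

\item{[9]} Cooperstock, F.I.: Found. Phys. {\bf 22}(1992)1011;
Ann. Phys. (NY) {\bf 282}(2000)115, gr-qc/9904046.

\item{[10]} Gad, R.M.: Mod. Phys. Lett. {\bf A19}(2004)1847.

\item{[11]} Sharif, M. and Fatima, T.: {\it Energy Distribution associated
with Static Axisymmetric Solutions}, gr-qc/0601060.

\item{[12]} Chang, C.C., Nester, J.M. and Chen, C.M.: Phys. Rev. Lett.
{\bf 83}(1999)1897.

\item{[13]} So, L.L., Nester, J.M. and Chen, H.: {\it Energy-momentum density
in small regions: the classical pseudotensors}, arXiv:0901.3884.

\item{[14]} Pitts, J.B.: Gen. Relativ. Grav. {\bf 42}(2010)601,
arXiv:0902.1288.

\item{[15]} Stephani, H., Kramer, D., MacCallum, M., Hoenselaers, C. and
Herlt, E.: {\it Exact Solutions of Einstein's Field Equations} (Cambridge
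University Press, 2003), Chapters 18 and 20.

\item{[16]} Beig, R. and Simon, W.: Proc. R. Soc. London {\bf A376}(1981)333;
Kundu, P.: J. Math. Phys. {\bf 22}(1981)2006. For a review see Beig, R. and
Schmidt, B.G.: {\it Time-Independent Gravitational Fields}, gr-qc/0005047.

\item{[17]} do Carmo, M.P.: {\it Differential Geometry of Curves and
Surfaces} (Prentice-Hall, 1976), Section 5-2.

\item{[18]} Komar, A.: Phys. Rev. {\bf 113}(1959)934.

\end{description}

\end{document}
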